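\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\loc}{\preccurlyeq}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title[Stokes equations near a curved boundary]{A short proof of the local regularity
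theorems for the Stokes equations near a curved boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Chen, Liang and Tsai on the non-stationary
Stokes equations near a curved boundary, with no-slip or Navier boundary conditions.
The assumptions on the boundary, the exponents, the forces and the starting regularity
are the same as theirs. A reflection in regularized normal coordinates reduces both
gradient estimates, and the higher estimates for the Navier condition, to one interior
lemma for operators with Lipschitz coefficients. The second derivative estimate for
the no-slip condition follows from global maximal regularity and a splitting of the
gradient of the cut-off function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the proofs of the three main theorems of Chen,
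Liang and Tsai \cite{CLT}, which describe how much regularity a Stokes flow gains near
a curved boundary.

Let $\Omega$ be a domain in $\R^d$, $d\ge2$, with outer unit normal $n$ and with
$0\in\pd\Omega$. Put $B_R^+=B_R\cap\Omega$, $Q_R^+=B_R^+\times(-R^2,0)$,
$\Gamma=B_1\cap\pd\Omega$ and $\Sigma=\Gamma\times(-1,0)$. We study the system
\begin{equation}\tag{S}\label{S}
\pd_tu-\Delta u+\nabla p=f+\div F,\qquad \div u=0\qquad\text{in }Q_1^+ .
\end{equation}
On $\Sigma$ the velocity satisfies either the no-slip boundary condition (BC)
\begin{equation}\label{noslip}
u=0,
\end{equation}
or the Navier boundary condition with friction coefficient $\alpha\ge0$,
\begin{equation}\label{navier}
u\cdot n=0,\qquad [(2\DD u+F)n]_{tan}+\alpha u_{tan}=0,
\end{equation}
where $2\DD u=\nabla u+(\nabla u)^T$. We write $L^{q,r}=L^r_tL^q_x$.

For \eqref{noslip} and a flat boundary, the local estimate of second derivatives is
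due to Seregin \cite{Ser00}; see also \cite{FS,SS14}. It contains a norm of the
pressure, and the examples of Kang \cite{Kang} and Seregin--\v Sver\'ak \cite{SS10}
show that smoothing can fail without one. Near a $C^{2,1}$ boundary, Vyalov--Shilkin
\cite{VS} proved that weak solution pairs are strong.

For \eqref{navier} and a flat boundary, Dong--Kim--Phan \cite{DKP} estimated the second
derivatives when $\alpha=0$, and Chen--Liang--Tsai \cite{CLT24} found a gradient
estimate without pressure for all $\alpha\ge0$. Near a $C^{2,1}$ boundary, Dong--Kwon
\cite{DK} obtained second derivative estimates for strong solutions.

The theorems of \cite{CLT} combine a curved boundary with a very low starting
regularity. To state them, fix
\begin{equation}\label{qstar}
1<q,r<\infty,\qquad q_*=\max\Big\{1,\frac{dq}{d+q}\Big\},
\end{equation}
except that $q_*$ is any fixed number in $(1,q]$ when $q=\frac d{d-1}$. The notions of
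solution are recalled in Section \ref{sec:def}. Constants depend on $d,q,r,q_*,\alpha$
and $\Omega$. We prove each theorem with $Q^+_{1/2}$ replaced by any $Q_R^+$, $R<1$.

\begin{thm}[No-slip BC; {\cite[Theorem 1.1]{CLT}}]\label{thm1}
Let $\Gamma\in C^{1,1}$, and let $(u,p)$ be a very weak solution pair of \eqref{S},
\eqref{noslip} with $u,p,F\in L^{q,r}(Q_1^+)$ and $f\in L^{q_*,r}(Q_1^+)$. Then
$(u,p)$ is a weak solution pair in $Q_{1/2}^+$, and
\begin{equation}\label{est1}
\|\nabla u\|_{L^{q,r}(Q^+_{1/2})}\lec\|u,p,F\|_{L^{q,r}(Q_1^+)}+\|f\|_{L^{q_*,r}(Q_1^+)}.
\end{equation}
When $f+\div F$ belongs to $L^{q,r}(Q_1^+)$, the following derivatives exist as well,
and
\begin{equation}\label{est2}
\|\pd_tu,\nabla^2u,\nabla p\|_{L^{q,r}(Q^+_{1/2})}\lec\|u,p,f+\div F\|_{L^{q,r}(Q_1^+)}.
\end{equation}
\end{thm}

\emph{Comments on Theorem \ref{thm1}}:
\begin{enumerate}
\item[(i)] As observed in \cite{CLT}, \eqref{est1} is a statement about the heat
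equation.
\item[(ii)] For \eqref{est2} we multiply by a cut-off $\zeta$ and correct the
divergence, following \cite{Ser00,FS}, and we mollify in time, following \cite{CLT}.
The difficulty is to bound $\pd_tu\cdot\nabla\zeta$ in the dual of $W^{1,q'}$, whereas
the equation gives a bound only in the dual of $W_0^{1,q'}$. This gap is real
\cite[Theorem 1.2]{FS}. In \cite{FS,CLT} it is bridged by a trace inequality and an
iteration over radii. We use instead the splitting \eqref{split}, which does not
involve $\nabla^2u$ or $\nabla p$. So we need neither the iteration nor a preliminary
proof that these derivatives exist.
\end{enumerate}

\begin{thm}[Gradient, Navier BC; {\cite[Theorem 1.2]{CLT}}]\label{thm2}
Let $\Gamma\in C^{1,1}$, and let $u$ be a weak solution of \eqref{S}, \eqref{navier},
so that only $\nabla u\in L^1(Q_1^+)$ is known. If $u,F\in L^{q,r}(Q_1^+)$ and
$f\in L^{q_*,r}(Q_1^+)$, then $\nabla u\in L^{q,r}(Q_{1/2}^+)$ and
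\begin{equation}\label{est3}
\|\nabla u\|_{L^{q,r}(Q^+_{1/2})}\lec\|u,F\|_{L^{q,r}(Q_1^+)}+\|f\|_{L^{q_*,r}(Q_1^+)}.
\end{equation}
\end{thm}

\emph{Comments on Theorem \ref{thm2}}:
\begin{enumerate}
\item[(i)] In \cite{CLT} the boundary is flattened by $x_d\mapsto x_d-\gamma(x')$. Some
leading coefficients then jump under reflection, and the proof uses three mollification
parameters, normal forms, and a classification of the error terms. We use coordinates
whose last axis is normal to $\Gamma$, and the covariant components of $u$. The leading
coefficients stay Lipschitz after reflection, so one mollification and the commutator
estimate of Friedrichs \cite{Fri} suffice.
\item[(ii)] Up to a minor change, these coordinates are those of Dong--Kwon \cite{DK}.
They combined them with reflection and mollification for strong solutions near a
$C^{2,1}$ boundary, under the boundary condition $(\curl u)n=0$. The elimination of the
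pressure through the vorticity is also used in \cite{DKP,CLT}, and the last step of our
proof is Simon's absorption argument \cite{Sim}.
\end{enumerate}

\begin{thm}[Higher derivatives, Navier BC; {\cite[Theorem 1.3]{CLT}}]\label{thm3}
Let $\Gamma\in C^{2,1}$ and $F=0$, and let $(u,p)$ be a weak solution pair of
\eqref{S}, \eqref{navier} with $u,p,f\in L^{q,r}(Q_1^+)$. Then the following
derivatives exist, and
\begin{equation}\label{est4}
\|\pd_tu,\nabla^2u,\nabla p\|_{L^{q,r}(Q^+_{1/2})}\lec\|u,p,f\|_{L^{q,r}(Q_1^+)}.
\end{equation}
When $\Gamma\in C^{3,1}$ and $\nabla f\in L^{q,r}(Q_1^+)$, also
\begin{equation}\label{est5}
\|\nabla\pd_tu,\nabla^3u,\nabla^2p\|_{L^{q,r}(Q^+_{1/2})}
\lec\|u,p,f,\nabla f\|_{L^{q,r}(Q_1^+)}.
\end{equation}
\end{thm}

\emph{Comments on Theorem \ref{thm3}}:
\begin{enumerate}
\item[(i)] It is pointed out in \cite[Remark 3.2]{CLT} that the Neumann datum of $p$ is
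of lower order. We exploit this before changing variables. The estimate of $p$ then
contains no term that has to be absorbed.
\item[(ii)] In the frame \eqref{frame}, each component of $u$ solves a scalar heat
equation with a homogeneous Neumann or Dirichlet condition. The frame is a curved
analogue of the exponential weight in \cite{CLT24}.
\end{enumerate}

We quote only the whole-space estimates for the Laplace and heat equations and, for
\eqref{est2} alone, Bogovski\u\i's operator and the solvability of the solenoidal
initial-boundary value problem in a bounded $C^{1,1}$ domain. They are stated in
Lemmas \ref{lem:CZ}--\ref{lem:bog}. No local estimate for \eqref{S} is quoted.

\medskip
The application to the Navier--Stokes equations in \cite[Theorems 1.5 and 1.6]{CLT} is
obtained as in that paper. After scaling it reads as follows.

\begin{cor}\label{cor}
Let $f=0$, $F=-u\otimes u$, $u\in L^\infty(Q_1^+)$ and $p\in L^{q_0,r}(Q_1^+)$ with
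$q_0>1$. For a very weak solution pair with no-slip BC and $\Gamma\in C^{1,1}$, we have
$\pd_tu,\nabla^2u,\nabla p\in L^{q,r}(Q^+_{1/2})$ for all $q<\infty$. For a weak
solution pair with Navier BC and $\Gamma\in C^{3,1}$, the same holds for
$\nabla\pd_tu,\nabla^3u,\nabla^2p$.
\end{cor}

\begin{proof}
All spaces here are local up to $\Sigma$. Suppose $p\in L^{q,r}$. Then
$\nabla u\in L^{q,r}$ by \eqref{est1} or \eqref{est3}. Since $u\cdot n=0$, we may
replace $(f,F)$ by $(-u\cdot\nabla u,0)$. Now \eqref{est2} or \eqref{est4} gives
$\nabla p\in L^{q,r}$, so $p\in L^{s,r}$ whenever $s<\infty$ and
$\frac1s>\frac1q-\frac1d$. Finitely many repetitions reach every finite $q$. In the
Navier case, \eqref{est3} gives $\nabla u\in L^{s,s}$ for all $s<\infty$. Hence
$\nabla(u\cdot\nabla u)\in L^{q,r}$, and \eqref{est5} applies.
\end{proof}

Section \ref{sec2} contains the notation, the coordinates and the definitions. Theorems
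\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4} and
\ref{sec5}. Section \ref{sec6} states the quoted results and proves the interior lemma
(Lemma \ref{lem:int}) and its consequence for scalar equations (Lemma
\ref{lem:scalar}). It depends only on Section \ref{sec2} and may be read right after
it.

\section{Notations and preliminaries}\label{sec2}

\subsection{Notations}
We write $x=(x',x_d)$, $(\nabla u)_{ij}=\pd_ju_i$, $(\div F)_i=\sum_j\pd_jF_{ij}$,
$(a\wedge b)_{ij}=a_ib_j-a_jb_i$ and $\curl v=\nabla\wedge v$. For $z=(y,t)$ let
$Q_\rho(z)=B_\rho(y)\times(t-\rho^2,t)$, and let $Q_\rho=Q_\rho(0)$. A norm without
subscript is the $L^{q,r}$ norm, $\|f,g\|$ stands for $\|f\|+\|g\|$, and
\[
\|w\|_{\cW^k}=\sum_{j\le k}\|\nabla^jw\|,\qquad
\|w\|_{\cX}=\|w\|_{\cW^2}+\|\pd_tw\|.
\]

The symbol $X\loc Y$ denotes a \emph{local estimate at the origin}. It means that if the
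norms in $Y$ are finite on some $Q_\rho$ (or on its part over $\Omega$), then those in
$X$ are finite on a smaller cylinder $Q_{\rho'}$ (or on its part over $\Omega$), and
$X\lec Y$. Neither $\rho'$ nor the constant depends on the functions. Local estimates
can be chained.

\subsection{Boundary straightening and reflection}\label{sec:coord}
By a finite covering of $Q_R^+$, it is enough to prove local estimates at each point of
its closure. We write the proofs for a boundary point. At an interior point they apply
with $\Psi(y)=y$, with no reflection and no boundary integrals.

Fix a small $\delta=\delta(d,q,r)>0$. After a rigid motion and a parabolic dilation, the
point is the origin, the equations hold in $(\Omega\cap B_2)\times(-1,0)$, and
$\Omega\cap B_2=\{x\in B_2:x_d>\gamma(x')\}$. Here $\gamma$ is as smooth as $\Gamma$,
has compact support, and satisfies
\[
\gamma(0)=0,\qquad\nabla\gamma(0)=0,\qquad\|\nabla\gamma\|_{W^{1,\infty}}\le\delta .
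\]
We keep the letters $\Gamma$ and $\Sigma$ for this piece of the boundary. Extend the
normal by $n(x)=\sigma^{-1}(\nabla\gamma(x'),-1)$, where
$\sigma=(1+|\nabla\gamma|^2)^{1/2}$.

We use a classical extension operator (cf.\ \cite[Proposition 2.2]{FS}). Take
$\eta\in C_c^\infty(\R^{d-1})$ with integral $1$, and set
\[
\cE a(y)=y_d\int_{\R^{d-1}}a(y'+y_d\xi)\,\eta(\xi)\,d\xi .
\]
Integration by parts gives $\pd_j\cE a=\int a(y'+y_d\xi)\eta_j(\xi)\,d\xi$, where
$\eta_j=-\pd_j\eta$ for $j<d$ and $\eta_d=\eta-\div(\xi\eta)$. Therefore, for $k\ge1$,
\begin{equation}\label{ext}
\|\nabla\cE a\|_{W^{k,\infty}(\R^d)}\lec\|a\|_{W^{k,\infty}},\qquad
\cE a(y',0)=0,\qquad\pd_d\cE a(y',0)=a(y').
\end{equation}
Define
\[
\Psi(y)=\big(y'-\cE(\nabla\gamma)(y),\ y_d+\gamma(y')\big),\qquad\Lambda=\nabla\Psi .
\]
Then $\Psi(0)=0$, $\Lambda(0)=I$ and $\|\Lambda-I\|_{W^{1,\infty}}\lec\delta$. So $\Psi$
is a diffeomorphism of $\R^d$, of class $C^{k,1}$ if $\gamma$ is, which maps $\R^d_+$
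onto $\{x_d>\gamma(x')\}$ and $B_1$ into $B_2$. Its key property is
\begin{equation}\label{normal}
\pd_d\Psi=-\sigma n\qquad\text{on }\{y_d=0\}.
\end{equation}

Let $\cR=\operatorname{diag}(1,\dots,1,-1)$. We call a scalar $w$, a vector $v$ or a
matrix $A$ \emph{even} if
\[
w(\cR y)=w(y),\qquad v(\cR y)=\cR v(y),\qquad A(\cR y)=\cR A(y)\cR,
\]
and \emph{odd} if this holds with a minus sign. Gradient and divergence preserve
parity. On $\R^d_+$ put
\[
J=\det\Lambda,\qquad G=(\Lambda^T\Lambda)^{-1},
\]
and extend both evenly. By \eqref{normal}, $G_{id}=0$ on $\{y_d=0\}$ for $i<d$. Thus the
extensions have no jump, and
\begin{equation}\label{lip}
\|J-1,\ G-I\|_{W^{1,\infty}(B_1)}\lec\delta .
\end{equation}

Suppose that a weak formulation over $\{y_d>0\}$ holds for all even test functions. If
the solution and the data are extended evenly, then it holds over all of $Q_1$ for all
test functions, because the odd part of a test function contributes nothing. The same is
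true with the parities exchanged, and within the class of solenoidal test fields. We
refer to this as \emph{reflection}.

\subsection{Definitions of weak solutions}\label{sec:def}
These are the definitions of \cite[Section 2.3]{CLT}. A \emph{test field} is a Lipschitz
map $\Phi(x,t)$ with compact support in $Q_1^+\cup\Sigma$. Integrals without a domain
are taken over $Q_1^+$.

\begin{defn}[No-slip BC]
Functions $u,p\in L^1(Q_1^+)$ form a \emph{very weak solution pair} if
$\int_{B_1^+}u\cdot\nabla\psi\,dx=0$ for a.e.\ $t$ and all
$\psi\in C_c^1(B_1^+\cup\Gamma)$, and
\begin{equation}\label{vw}
-\int\big(u\cdot(\pd_t+\Delta)\Phi+p\div\Phi\big)=\int(f\cdot\Phi-F:\nabla\Phi)
\end{equation}
for all test fields with $\nabla^2\Phi\in L^\infty$ and $\Phi|_\Sigma=0$. They form a
\emph{weak solution pair} if $\nabla u\in L^1$, $\div u=0$, $u|_\Sigma=0$, and
\begin{equation}\label{wk}
\int(-u\cdot\pd_t\Phi+\nabla u:\nabla\Phi-p\div\Phi)=\int(f\cdot\Phi-F:\nabla\Phi)
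\end{equation}
for all test fields with $\Phi|_\Sigma=0$.
\end{defn}

\begin{defn}[Navier BC]
Let $u,\nabla u\in L^1(Q_1^+)$, $\div u=0$ and $u\cdot n|_\Sigma=0$. With $p\in L^1$, we
call $(u,p)$ a \emph{weak solution pair} if
\begin{equation}\label{wn}
\int(-u\cdot\pd_t\Phi+2\DD u:\DD\Phi-p\div\Phi)+\int_\Sigma\alpha u\cdot\Phi
=\int(f\cdot\Phi-F:\nabla\Phi)
\end{equation}
for all test fields with $\Phi\cdot n|_\Sigma=0$. We call $u$ a \emph{weak solution} if
\eqref{wn}, without the pressure term, holds for those among them with $\div\Phi=0$.
\end{defn}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{Gradient estimate}
By \eqref{vw}, each $u_i$ is a Dirichlet solution of the heat equation in the sense of
Lemma \ref{lem:scalar}, with $h=f_i$ and with $H$ the $i$-th row of $F-pI$. Part (i) of
that lemma gives \eqref{est1} and $u|_\Sigma=0$. An integration by parts gives
\eqref{wk} for $\Phi\in C_c^\infty(Q_R^+)$, $R<1$. The identity extends to all test
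fields in $Q_R^+$ that vanish on $\Sigma$, since these are limits of such $\Phi$ in the
space-time norm of $W^{1,s}$ for every $s<\infty$. Hence $(u,p)$ is a weak solution pair
in $Q_R^+$. The same approximation shows that only the distribution $f+\div F$ matters,
so we assume $F=0$ and $f\in L^{q,r}$ from now on.

\subsection{Second derivative estimate}
Fix a small $\rho$ and a smooth domain $D_0$ between $B_\rho\cap\R^d_+$ and
$B_{2\rho}\cap\R^d_+$. Then $D=\Psi(D_0)$ is a bounded $C^{1,1}$ domain. Let
$I_\rho=(-\rho^2,0)$ and
\[
M=\|u,\nabla u,p,f\|_{L^{q,r}(D\times(-2\rho^2,0))}.
\]
By \eqref{est1}, it suffices to bound $\pd_tu,\nabla^2u,\nabla p$ near the origin by
$M$. Mollify $u,p,f$ in time with a one-sided kernel. This preserves \eqref{wk}, and the
norms over $D\times I_\rho$ remain bounded by $M$. Our bound will not depend on the
mollification, so it passes to the limit. We may thus assume that
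$\pd_tu\in L^{q,r}(D\times I_\rho)$ and that, for each $t\in I_\rho$,
\begin{equation}\label{fixedt}
\int_D\pd_tu\cdot\Phi=\int_D(f\cdot\Phi-\nabla u:\nabla\Phi+p\div\Phi)
\qquad\text{for all }\Phi\in W_0^{1,q'}(D).
\end{equation}

Choose $\theta\in C_c^\infty(\Psi(B_\rho)\times(-\rho^2,0])$ with $0\le\theta\le1$ and
$\theta=1$ near the origin. Fix an integer $m>\max\{d,q'\}$, and let
$\zeta=\theta^{m+1}$. Denote by $\|\cdot\|_*$ the norm of the dual of $W^{1,q'}(D)$.

\smallskip\noindent\textbf{\textit{Step 1:}} For all $\ep>0$ and $t\in I_\rho$ we claim
that
\begin{equation}\label{key}
\|\pd_tu\cdot\nabla\zeta\|_*\le C\ep\|\zeta\pd_tu\|_{L^q(D)}+C_\ep\|\nabla u,p,f\|_{L^q(D)}.
\end{equation}
Let $\ell(x)=\operatorname{dist}(x,\pd D)$, and split
\begin{equation}\label{split}
\nabla\zeta=a+b,\qquad a=(m+1)\min\{\theta^m,\ \ep^{-m}\ell\}\,\nabla\theta .
\end{equation}
The field $a$ is Lipschitz and vanishes on $\pd D$. The field $b$ vanishes unless
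$\theta>\ep^{-1}\ell^{1/m}$, and at such points
\[
|b|\lec\theta^m\le\ep\,\ell^{-1/m}\zeta .
\]
Let $\psi\in W^{1,q'}(D)$. We estimate $\int_D\pd_tu\cdot a\psi$ by \eqref{fixedt} with
$\Phi=a\psi$, which gives the last term of \eqref{key}. Next, $\ell^{-1/m}\in L^s(D)$
for $\max\{d,q'\}<s<m$. So the H\"older and Sobolev inequalities give
\[
\Big|\int_D\pd_tu\cdot b\psi\Big|\lec\ep\|\zeta\pd_tu\|_{L^q}\|\ell^{-1/m}\psi\|_{L^{q'}}
\lec\ep\|\zeta\pd_tu\|_{L^q}\|\psi\|_{W^{1,q'}} .
\]
This proves \eqref{key}.

\smallskip\noindent\textbf{\textit{Step 2:}} We reduce to a global problem. Norms are
now taken over $D\times I_\rho$. The function $g=\div(\zeta u)=u\cdot\nabla\zeta$ lies
in $W_0^{1,q}(D)$ and has mean zero. By Lemma \ref{lem:bog} and \eqref{key},
\begin{equation}\label{Bg}
\|\cB g\|_{\cX}\le C\ep\|\zeta\pd_tu\|+C_\ep M .
\end{equation}
The field $w=\zeta u-\cB g\in L^r(I_\rho;W_0^{1,q})\cap W^{1,r}(I_\rho;L^q)$ is
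solenoidal, vanishes at the initial time, and satisfies
$\pd_tw-\Delta w+\nabla(\zeta p)=\hat f$ with
\[
\hat f=\zeta f+p\nabla\zeta-2(\nabla u)\nabla\zeta+(\pd_t\zeta-\Delta\zeta)u
-(\pd_t-\Delta)\cB g\in L^{q,r}.
\]
Let $(\bar w,\bar p)$ be the solution with force $\hat f$ given by Lemma \ref{lem:MR}.
Test the equation for $w-\bar w$ with the solution of the time-reversed problem, for the
exponents $(q',r')$ and a force $\xi\in C_c^\infty(D\times I_\rho)$. The result is
$\int(w-\bar w)\cdot\xi=0$. Thus $w=\bar w$ and $\nabla(\zeta p)=\nabla\bar p$. Lemma
\ref{lem:MR} and \eqref{Bg} now yield
\[
\|\zeta u\|_{\cX}+\|\nabla(\zeta p)\|\lec M+\|\cB g\|_{\cX}
\le C\ep\|\zeta\pd_tu\|+C_\ep M .
\]
The norm $\|\zeta\pd_tu\|$ is finite and at most $\|\zeta u\|_{\cX}+CM$. For small $\ep$
it is absorbed, and \eqref{est2} follows. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

\subsection{The reflected system}
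Let $M$ be the right side of \eqref{est3}. Define
\[
v=\Lambda^T(u\circ\Psi)\qquad\text{for }y_d>0,
\]
and extend $v$ evenly. By \eqref{normal}, $v_d=-\sigma u\cdot n=0$ on $\{y_d=0\}$, so
$\nabla v\in L^1(Q_1)$. For $\psi=\varphi\circ\Psi^{-1}$ we have
$u\cdot\nabla\psi\,dx=JGv\cdot\nabla\varphi\,dy$. Hence, by reflection,
\begin{equation}\label{divv}
\div(JGv)=0\qquad\text{in }Q_1 .
\end{equation}

Given an even solenoidal $\phi\in C_c^\infty(Q_1)$, define $\Phi$ over $\Omega$ by
$\Phi\circ\Psi=J^{-1}\Lambda\phi$. This field is Lipschitz. It is tangent to $\Gamma$
because $\phi_d=0$ on $\{y_d=0\}$, and it is solenoidal because
$\Phi\cdot\nabla\psi\,dx=\phi\cdot\nabla\varphi\,dy$. So it may be used in \eqref{wn}.
We have $u\cdot\pd_t\Phi\,dx=v\cdot\pd_t\phi\,dy$ and, since $\Lambda$ is Lipschitz,
\[
\nabla_xu=\Lambda^{-T}(\nabla v)\Lambda^{-1}+O(|v|),\qquad
J\nabla_x\Phi=\Lambda(\nabla\phi)\Lambda^{-1}+O(|\phi|).
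\]
Consequently $2\DD u:\DD\Phi\,dx$ equals $(2\DD v\,G):\nabla\phi\,dy$ plus bilinear
forms in $(\nabla v,\phi)$, $(v,\nabla\phi)$ and $(v,\phi)$ with bounded coefficients.
The friction term is of the same lower order type. Indeed, with the bounded function
$\beta(y')=\alpha\sigma(y')/J(y',0)$,
\[
\int_\Sigma\alpha u\cdot\Phi=\int_{\{y_d=0\}}\beta\,v\cdot\phi
=-\int_{\{y_d>0\}}\beta\,\pd_d(v\cdot\phi).
\]
By reflection we obtain, for every solenoidal $\phi\in C_c^\infty(Q_1)$,
\[
\int_{Q_1}\big(-v\cdot\pd_t\phi+(2\DD v\,G):\nabla\phi\big)
=\int_{Q_1}\big((h+h_0)\cdot\phi-H_0:\nabla\phi\big),
\]
where $|h|\lec|\nabla v|$ and $\|h_0\|_{L^{q_*,r}}+\|H_0\|\lec M$. By Lemma
\ref{lem:CZ}(ii), $h_0+\div H_0=\div H$ with $\|H\|\lec M$. Take
$\phi=\pd_j\varphi\,e_i-\pd_i\varphi\,e_j$, and note that
$\div(2\DD v)=\Delta v+\nabla\div v$. With $A\nabla v=2\DD v\,(G-I)$, we arrive at
\begin{equation}\label{curlv}
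\curl\big(\pd_tv-\Delta v-\div(A\nabla v)-h-\div H\big)=0\qquad\text{in }Q_1 .
\end{equation}
In view of \eqref{lip}, equations \eqref{divv} and \eqref{curlv} are the hypotheses of
Lemma \ref{lem:int}(b).

\subsection{Integrability of the gradient}
For $0\le j\le d+2$ let
\[
\frac1{q_j}=1-\frac j{d+2}\Big(1-\frac1q\Big),\qquad
\frac1{r_j}=1-\frac j{d+2}\Big(1-\frac1r\Big).
\]
Consecutive pairs satisfy \eqref{gap}. If $\nabla v\in L^{q_j,r_j}$ near the origin,
then so is $h$, and Lemma \ref{lem:int} gives $\nabla v\in L^{q_{j+1},r_{j+1}}$ on a
cylinder of half the radius. Starting from $\nabla v\in L^1(Q_1)$, we conclude that
$\nabla v\in L^{q,r}(Q_{\rho_0})$ for $\rho_0\le2^{-d-2}$.

\subsection{The gradient estimate}
Put $N(z,\rho)=\rho\|\nabla v\|_{L^{q,r}(Q_\rho(z))}$. Lemma \ref{lem:int} with
$(\bar q,\bar r)=(q,r)$, rescaled to $Q_\rho(z)\subset Q_{\rho_0}$, gives
\begin{equation}\label{scaled}
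N(z,\rho/2)\lec\|v,\ \rho H,\ \rho^2h\|_{L^{q,r}(Q_\rho(z))}\lec M+\rho_0N(z,\rho).
\end{equation}
Let $S$ be the supremum of $N(z,\rho)$ over all $Q_{2\rho}(z)\subset Q_{\rho_0}$. It is
finite by the previous subsection. Each such $Q_\rho(z)$ is covered, up to a null set,
by at most $C(d)$ cylinders $Q_{\rho/4}(z_i)$ with $Q_\rho(z_i)\subset Q_{2\rho}(z)$. By
\eqref{scaled},
\[
N(z,\rho)\le4\sum_iN(z_i,\rho/4)\lec M+\rho_0\sum_iN(z_i,\rho/2)\lec M+\rho_0S .
\]
The constants do not depend on $\rho_0$. Fixing $\rho_0$ small, we get $S\lec M$. In
particular $\|\nabla v\|_{L^{q,r}(Q_{\rho_0/2})}\lec M$, which proves \eqref{est3}. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec5}

Let $k\in\{0,1\}$, $\Gamma\in C^{k+2,1}$ and $f\in\cW^k$. Then $n\in C^{k+1,1}$. By
Theorem \ref{thm2}, $\|u\|_{\cW^1}\loc\|u,f\|$.

Let $\Phi$ be a test field tangent to $\Gamma$ with $\nabla^2\Phi\in L^\infty$. Since
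$\div u=0$,
\[
(\nabla u)^T:\nabla\Phi=\div\big((u\cdot\nabla)\Phi-u\div\Phi\big).
\]
On $\Gamma$ we have $u\cdot n=0$, so $u\cdot\nabla(\Phi\cdot n)=0$ there. The divergence
theorem therefore gives
\begin{equation}\label{transpose}
\int(\nabla u)^T:\nabla\Phi=-\int_\Sigma(\nabla n)u\cdot\Phi .
\end{equation}
With $K=\alpha I-\nabla n\in C^{k,1}$, the weak formulation \eqref{wn} becomes
\begin{equation}\label{robin}
\int(-u\cdot\pd_t\Phi+\nabla u:\nabla\Phi-p\div\Phi)+\int_\Sigma Ku\cdot\Phi
=\int f\cdot\Phi .
\end{equation}

\subsection{The pressure}
Let $\psi=\varphi\circ\Psi^{-1}$ with $\varphi\in C_c^\infty(Q_1)$ even. By
\eqref{normal}, $\pd_n\psi=0$ on $\Gamma$, so we may take $\Phi=\nabla\psi$ in
\eqref{robin}. The term with $\pd_t$ vanishes. As $\nabla^2\psi$ is symmetric,
\eqref{transpose} also evaluates $\int\nabla u:\nabla^2\psi$. Thus
\[
-\int p\Delta\psi+\int_\Sigma U\cdot\nabla\psi=\int f\cdot\nabla\psi,\qquad
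U=(\alpha I-2\nabla n)u .
\]
The field $(U\cdot\nabla\psi)n-(n\cdot\nabla\psi)U$ has normal component
$U\cdot\nabla\psi$ on $\Gamma$. Its divergence is $\div(U\wedge n)\cdot\nabla\psi$,
because the terms with $\nabla^2\psi$ cancel. Hence
\[
-\int p\Delta\psi=-\int H\cdot\nabla\psi,\qquad H=\div(U\wedge n)-f .
\]
So for a.e.\ $t$ the function $p(\cdot,t)$ is a time-independent Neumann solution in the
sense of Lemma \ref{lem:scalar}, with $h=0$. Apply part (i) of that lemma if $k=0$ and
also part (iv) if $k=1$, and then take the $L^r$ norm in $t$. This gives
\begin{equation}\label{pressure}
\|\nabla p\|_{\cW^k}\loc\|p\|+\|u\|_{\cW^{k+1}}+\|f\|_{\cW^k}.
\end{equation}

\subsection{Second derivative estimate}
For $i<d$ let $T_i(y')=\pd_i\Psi(y',0)$, and define
\begin{equation}\label{frame}
\tau_i\circ\Psi=T_i-\cE(\sigma K^TT_i)\quad(i<d),\qquad\tau_d=-n .
\end{equation}
By \eqref{ext} and \eqref{normal}, these fields are of class $C^{k+1,1}$, we have
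$\tau_i(0)=e_i$, and
\begin{equation}\label{frameBC}
\tau_i\cdot n=0,\qquad\pd_n\tau_i=K^T\tau_i\qquad\text{on }\Gamma\quad(i<d).
\end{equation}
Set $w_i=u\cdot\tau_i$. Use $\Phi=\phi\tau_i$ in \eqref{robin}, where
$\phi=\varphi\circ\Psi^{-1}$ with $\varphi$ even if $i<d$ and odd if $i=d$. By
\eqref{pressure} we may replace $-p\div\Phi$ by $\nabla p\cdot\Phi$. The product rule
gives
\[
\nabla u:\nabla(\phi\tau_i)=\nabla w_i\cdot\nabla\phi
+\phi\,(2\nabla u:\nabla\tau_i+u\cdot\Delta\tau_i)-\div\big(\phi(\nabla\tau_i)^Tu\big).
\]
The two boundary terms add up to
$\int_\Sigma\phi\,(Ku\cdot\tau_i-u\cdot\pd_n\tau_i)$. This vanishes by \eqref{frameBC}
if $i<d$, and because $\phi|_\Sigma=0$ if $i=d$. Also $w_d|_\Sigma=0$. After one more
integration by parts, we see that $w_1,\dots,w_{d-1}$ are Neumann solutions and $w_d$ is
a Dirichlet solution of
\[
(\pd_t-\Delta)w_i=h_i,\qquad
h_i=(f-\nabla p)\cdot\tau_i-2\nabla u:\nabla\tau_i-u\cdot\Delta\tau_i .
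\]
By \eqref{pressure},
\begin{equation}\label{hi}
\|h_i\|_{\cW^k}\loc\|p\|+\|u\|_{\cW^{k+1}}+\|f\|_{\cW^k}.
\end{equation}
Near the origin $u=\sum_iw_i\tau_i^*$, where $\tau_i^*\in C^{k+1,1}$ is the dual frame.
For $k=0$, Lemma \ref{lem:scalar}(ii), \eqref{pressure} and \eqref{hi} give
$\|u\|_{\cX}+\|\nabla p\|\loc\|u,p,f\|$. This is \eqref{est4}.

\subsection{Third derivative estimate}
Now let $k=1$. By \eqref{est4}, the right sides of \eqref{pressure} and \eqref{hi} are
controlled by $\|u,p,f,\nabla f\|$. So \eqref{pressure} bounds $\nabla^2p$, and Lemma
\ref{lem:scalar}(iii) bounds $Z_jw_i$ in $\cX$ for all $(i,j)\ne(d,d)$, where $Z_j$
denotes differentiation in $y_j$. The remaining derivative is read off from
\[
0=\div u=\sum_{i,j}c_{ij}Z_jw_i+\sum_iw_i\div\tau_i^*,\qquad
c_{ij}=\tau_i^*\cdot\nabla(\Psi^{-1})_j .
\]
All coefficients here are $C^{1,1}$ and $c_{dd}(0)=1$, so $Z_dw_d$ is bounded in $\cX$
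too. Hence $\|\nabla u\|_{\cX}\loc\|u,p,f,\nabla f\|$, and \eqref{est5} follows. \qed

\section{Auxiliary lemmas}\label{sec6}

The first three lemmas are known.

\begin{lem}\label{lem:CZ}
Assume \eqref{qstar}.
\begin{enumerate}
\item[(i)] $\|\nabla w\|_{L^q}\lec\|\div w,\curl w\|_{L^q}$ for all vector fields
$w\in C_c^\infty(\R^d)$.
\item[(ii)] Each $f\in L^{q_*}(B_1)$ is the divergence of $F=\nabla\Delta^{-1}f$, and
$\|F\|_{L^q(B_1)}\lec\|f\|_{L^{q_*}(B_1)}$.
\item[(iii)] On $\R^d\times(-1,0)$, the potential
$w=\int_{-1}^te^{(t-s)\Delta}h(s)\,ds$ satisfies $\|w\|_{\cX}\lec\|h\|$. It also
satisfies $\|w,\nabla w\|\lec\|h\|_{L^{\bar q,\bar r}}$, provided that
\begin{equation}\label{gap}
1\le\bar q\le q,\qquad1\le\bar r\le r,\qquad
d\Big(\frac1{\bar q}-\frac1q\Big)+2\Big(\frac1{\bar r}-\frac1r\Big)<1 .
\end{equation}
\end{enumerate}
\end{lem}

Part (i) is the Calder\'on--Zygmund inequality. Part (ii) follows from the
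Hardy--Littlewood--Sobolev and Young inequalities. In (iii), the first bound is maximal
regularity for the heat equation \cite{HP}, and the second is Young's inequality.

\begin{lem}[\cite{Fro,FKS}; see \cite{GS} for smoother domains]\label{lem:MR}
Let $D\subset\R^d$ be a bounded $C^{1,1}$ domain, $T<\infty$ and $1<q,r<\infty$. For
each $f\in L^{q,r}(D\times(0,T))$, the problem
\[
\pd_tw-\Delta w+\nabla p=f,\qquad\div w=0,\qquad w|_{\pd D}=0,\qquad w|_{t=0}=0
\]
has a solution with $\|w\|_{\cX}+\|\nabla p\|\lec\|f\|$.
\end{lem}

\begin{lem}[{\cite[Theorem 2.5]{GHH}}]\label{lem:bog}
Let $D$ be a bounded Lipschitz domain and $1<q<\infty$. There is a bounded linear
operator $\cB:L^q(D)\to W_0^{1,q}(D)^d$ such that $\div\cB g=g$ whenever $\int_Dg=0$,
and
\[
\|\cB g\|_{L^q}\lec\|g\|_{(W^{1,q'}(D))^*},\qquad
\|\cB g\|_{W^{2,q}}\lec\|g\|_{W^{1,q}}\ \text{ for }g\in W_0^{1,q}(D).
\]
\end{lem}

In the next lemma $A\nabla v$ is a linear expression in $\nabla v$ with coefficients
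$A=A(y)$. For Lipschitz $c$, the distribution $c\,\pd_jv$ is defined as
$\pd_j(cv)-(\pd_jc)v$.

\begin{lem}[Interior estimate]\label{lem:int}
There is $\delta_0=\delta_0(d,q,r)>0$ with the following property. Let
$\|A,A'\|_{W^{1,\infty}(B_1)}\le\delta_0$, $v,H\in L^{q,r}(Q_1)$ and
$h\in L^{\bar q,\bar r}(Q_1)$, where \eqref{gap} holds. Put
\[
E=\pd_tv-\Delta v-\div(A\nabla v)-h-\div H .
\]
Suppose that, in the sense of distributions in $Q_1$, either
\begin{enumerate}
\item[(a)] $v$ is a scalar and $E=0$; or
\item[(b)] $v$ is a vector, $\curl E=0$ and $\div((I+A')v)=0$.
\end{enumerate}
Then $\nabla v\in L^{q,r}(Q_{1/2})$ and
\[
\|\nabla v\|_{L^{q,r}(Q_{1/2})}\lec
M:=\|v,H\|_{L^{q,r}(Q_1)}+\|h\|_{L^{\bar q,\bar r}(Q_1)}.
\]
\end{lem}

Rescaling to a smaller cylinder does not increase the norms of $A$ and $A'$, so the
lemma applies there too.

\begin{proof}
Write $\cO$ for any function supported in a compact subset of $B_1\times(-1,0]$ with
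$|\cO|\lec|v|+|H|$, and $\pd^j\cO$ for a finite sum of spatial derivatives of order $j$
of such functions. For $\chi\in C_c^\infty(B_1\times(-1,0])$, the product rule gives
\begin{equation}\label{chiE}
\chi E=(\pd_t-\Delta)(\chi v)-\div(A\nabla(\chi v))-\chi h+\pd\cO+\cO,
\end{equation}
and $A\nabla(\chi v)=\pd\cO+\cO$. Fix such a function $\zeta$ with $\zeta=1$ on
$Q_{1/2}$, and let $w=\zeta v$. In case (a),
\[
(\pd_t-\Delta)w=\div(A\nabla w)+\zeta h+\pd\cO+\cO .
\]
In case (b) we have $\curl(\zeta E)=\nabla\zeta\wedge E$. Using \eqref{chiE} with
$\chi=\zeta$ on the left and with $\chi=\pd_j\zeta$ on the right, we find
\begin{align*}
(\pd_t-\Delta)\curl w&=\curl\div(A\nabla w)+\curl(\zeta h)-\nabla\zeta\wedge h
+\pd_t\cO+\pd^2\cO+\pd\cO+\cO,\\
\div w&=-A'\nabla w+\cO,
\end{align*}
where $A'\nabla w=\sum_{i,j}A'_{ij}\pd_iw_j$.

Let the subscript $\ep$ denote convolution in $y$ with a standard mollifier
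$\omega_\ep$. All functions above have compact support in $y$ and vanish near $t=-1$.
So Duhamel's formula applies to the mollified equations, and Lemma
\ref{lem:CZ}(i),(iii) gives in both cases
\begin{equation}\label{moll}
\|\nabla w_\ep\|\le C_0\|(A\nabla w)_\ep,(A'\nabla w)_\ep\|+CM,\qquad C_0=C_0(d,q,r).
\end{equation}
For a Lipschitz coefficient $c$,
\[
(c\,\pd_jw)_\ep-c\,\pd_jw_\ep
=\int\pd_j\omega_\ep(y-\xi)\,\big(c(\xi)-c(y)\big)\,w(\xi)\,d\xi-(w\,\pd_jc)_\ep .
\]
By Young's inequality, this has norm at most $C\|\nabla c\|_{L^\infty}\|w\|$, uniformly
in $\ep$. Hence the right side of \eqref{moll} is at most
$C(d)C_0\delta_0\|\nabla w_\ep\|+CM$. Since $\|\nabla w_\ep\|$ is finite, for small
$\delta_0$ we obtain $\|\nabla w_\ep\|\lec M$. Let $\ep\to0$.
\end{proof}

Finally we return to the setting of Section \ref{sec:coord}. We call $w$ a
\emph{Dirichlet solution} (respectively a \emph{Neumann solution}) of
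$(\pd_t-\Delta)w=h+\div H$ if
\begin{equation}\label{scalarweak}
-\int w\,(\pd_t+\Delta)\phi=\int(h\phi-H\cdot\nabla\phi)
\end{equation}
for all $\phi=\varphi\circ\Psi^{-1}$, where $\varphi$ is smooth, compactly supported in
a fixed $Q_\rho$, and odd (respectively even). The integrals are taken over $\Omega$ and
time. Such $\phi$ are $C^{1,1}$ in $x$. On $\Gamma$ they satisfy $\phi=0$ (respectively
$\pd_n\phi=0$, by \eqref{normal}). Let $Z_jw=\pd_j(w\circ\Psi)\circ\Psi^{-1}$.

\begin{lem}[Scalar equations]\label{lem:scalar}
Let $\Gamma\in C^{1,1}$, and let $w$ be a Dirichlet or Neumann solution.
\begin{enumerate}
\item[(i)] $\|\nabla w\|\loc\|w,H\|+\|h\|_{L^{q_*,r}}$, and $w=0$ on $\Sigma$ in the
Dirichlet case.
\item[(ii)] If $H=0$, then $\|w\|_{\cX}\loc\|w,h\|$.
\item[(iii)] If $H=0$ and $\Gamma\in C^{2,1}$, then
$\|Z_lw\|_{\cX}\loc\|w\|+\|h\|_{\cW^1}$ for $l<d$. In the Neumann case this holds for
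$l=d$ as well.
\item[(iv)] If $h=0$ and $w,H$ do not depend on $t$, then
$\|\nabla^2w\|\loc\|w\|+\|H\|_{\cW^1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w,h,H$ for $w\circ\Psi$, $h\circ\Psi$, $J\Lambda^{-1}(H\circ\Psi)$, extended with
the parity of the test functions. Since
$(\Delta\phi)\circ\Psi=J^{-1}\div(JG\nabla\varphi)$, reflection turns
\eqref{scalarweak} into the interior equation
\begin{equation}\label{reflected}
J\pd_tw-\div(JG\nabla w)=Jh+\div H .
\end{equation}
Let $P=\pd_t-\div(G\nabla\,\cdot\,)$. By \eqref{lip}, Lemma \ref{lem:int}(a) applies to
$P$.

(i) Equation \eqref{reflected} says that $P(Jw)=Jh+\div(H-wG\nabla J)$. Write $Jh$ as a
divergence by Lemma \ref{lem:CZ}(ii), and apply Lemma \ref{lem:int}(a). An odd function
in $W^{1,q}$ has zero trace on $\{y_d=0\}$.

(ii) We first show that every function $W$ on a full cylinder satisfies
\begin{equation}\label{P}
\|W\|_{\cX}\loc\|W,PW\| .
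\end{equation}
Lemma \ref{lem:int}(a) bounds $\nabla W$. It then bounds $\nabla^2W$, because
$P\pd_jW=\div\big((PW)e_j+(\pd_jG)\nabla W\big)$. The equation itself bounds $\pd_tW$.
Now (i) allows us to divide \eqref{reflected} by $J$, which gives
$Pw=h+J^{-1}\nabla J\cdot G\nabla w$. So (ii) follows from (i) and \eqref{P}.

(iii) Summing over repeated indices, we have by (ii)
\[
\pd_tw-G_{ij}\pd_i\pd_jw=\hat h:=h+J^{-1}\pd_i(JG_{ij})\,\pd_jw .
\]
The function $\hat h$ has the parity of $w$. On $\{y_d>0\}$ it is controlled in $\cW^1$
by (ii), since $\Psi\in C^{2,1}$. Therefore $\pd_l\hat h\in L^{q,r}$ on the full
cylinder if $l<d$ or if $\hat h$ is even. It remains to apply \eqref{P} to $\pd_lw$,
which satisfies
\[
P\pd_lw=\pd_l\hat h+(\pd_lG_{ij})\,\pd_i\pd_jw-(\pd_iG_{ij})\,\pd_j\pd_lw .
\]

(iv) For $l<d$ the extended field $H$ has $\pd_lH\in L^q$, and
\[
-\div(JG\nabla\pd_lw)=\div\big(\pd_lH+\pd_l(JG)\nabla w\big).
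\]
Part (i) and Lemma \ref{lem:int}(a) with $A=JG-I$ bound $\nabla\pd_lw$. Equation
\eqref{reflected}, restricted to $\{y_d>0\}$, then bounds $\pd_d^2w$.
\end{proof}

\end{document}
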